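# Rank, select and access in grammar-compressed strings in nearly optimal space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a string of length $N$ over $\sigma$ symbols, generated by a grammar with $n$ rules in Chomsky normal form. The grammar fits in $n\lg n+O(n)$ bits. Known structures that query it in $O(\log N)$ time add at least $\lg N$ bits per rule to record lengths, and $O(\sigma\log N)$ bits per rule for rank and select. We show that all but an arbitrarily small fraction of these bits can be dropped.

For every constant $\varepsilon>0$, we extract $m$ consecutive symbols in $O(\log N+m/\log_\sigma N)$ time using $n\lg n+\varepsilon n\lg N$ bits. We answer rank and select in $O(\log N)$ time using $n\lg n+\varepsilon n\sigma\lg N$ bits. When $N$ is polynomial in $n$, the space for access is thus within any desired factor $1+\varepsilon$ of the information-theoretic minimum. With a slowdown of $\log^{o(1)}N$, the two additive terms become $o(n\log N)$ and $o(n\sigma\log N)$.

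We also prove that some slowdown is necessary. On strings of polynomial length, $(1+\varepsilon)n\lg n$ bits force $\Omega(\varepsilon^{-1}\log N)$ probes per access. At logarithmic query time, the coefficient of $n\lg N$ can therefore be any positive constant, but cannot tend to zero.

## 1 Introduction

Genome collections, document histories and web archives are often far too large to keep in memory as plain text, and repetitive enough to fit once compressed. A grammar compressor replaces such a text $S$, of length $N$, by $n$ rules that derive it. The result is useful as a data structure if it supports queries directly. We study three of them:

$$
\begin{aligned}
\mathsf{access}(S,i,j)&=\text{the substring } S[i,j],\text{ of length } m=j-i+1;\\
\mathsf{rank}_c(S,i)&=\text{how many times } c \text{ appears in } S[1,i];\\
\mathsf{select}_c(S,j)&=\text{where } c \text{ appears for the } j\text{th time}.
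\end{aligned}
$$

Bille et al. [3] supported access in $O(\log N+m)$ time and $O(n\log N)$ bits. Belazzougui, Puglisi and Tabei [2] reduced the time to $O(\log N+m/\log_\sigma N)$. They also supported rank and select in $O(\log N)$ time and $O(n\sigma\log N)$ bits.

Duyster and Kociumaka [5] determined, in almost all regimes, how much time can be saved by using *more* space. Their trade-off begins at $\Theta(n\log N)$ bits for access and $\Theta(n\sigma\log N)$ bits for rank and select. They ask whether $O(n\log n)$ bits suffice for efficient access, and whether the overhead for large alphabets can be reduced.

We are interested in using *less* space. The rules themselves need only $n\lg n+O(n)$ bits [13, 24]. The smallest known structure with worst-case logarithmic access, by Takasaka and I [25], takes $n\lg n+n\lg N+O(n)$ bits. The second term records the lengths of the non-terminals and is the larger of the two. Takasaka and I consider it unlikely that this term can be eliminated completely, and note that no precise lower bound is known.

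**Our Contribution.** We obtain the following results (see Table 1). The upper bounds hold for arbitrary grammars, balanced or not.

1. For every $k\ge2$, the lengths of all non-terminals can be stored in $O(n+n\log N/k)$ bits beside the grammar, so that any one of them is recovered in time depending only on $k$. The same holds for the numbers of occurrences of a symbol (Theorem 1).
2. For every constant $\varepsilon>0$, the query times of [2] are attainable in $n\lg n+\varepsilon n\lg N$ bits for access, and in $n\lg n+\varepsilon n\sigma\lg N$ bits for rank and select (Theorem 2 and Corollary 1).
3. With queries slower by a factor $\log^{o(1)}N$, we can take $\varepsilon=O(1/\log\log\log N)$ (Corollary 2). This gives $(1+o(1))n\lg n$ bits for access when $N=n^{O(1)}$, and $o(n\log N)$ bits when $n=N^{o(1)}$. For rank and select it gives $o(n\sigma\log N)$ bits whenever $\sigma=\omega(1)$.
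4. No structure achieves both $n\lg n+o(n\log N)$ bits and $O(\log N)$ access time on all grammars (Theorem 3 and Corollary 3).

**Table 1.** Space in bits and worst-case query time.

| | Access: space | Access: time | Rank/select: space | Rank/select: time |
|---|---|---|---|---|
| [2] | $O(n\log N)$ | $O(\log N+m/\log_\sigma N)$ | $O(n\sigma\log N)$ | $O(\log N)$ |
| [25] | $n\lg n+n\lg N+O(n)$ | $O(\log N+m)$ | – | – |
| Cor. 1 | $n\lg n+\varepsilon n\lg N$ | $O(\log N+m/\log_\sigma N)$ | $n\lg n+\varepsilon n\sigma\lg N$ | $O(\log N)$ |
| Cor. 2 | $n\lg n+o(n\log N)$ | $(\log N+m/\log_\sigma N)\log^{o(1)}N$ | $n\lg n+o(n\sigma\log N)$ | $\log^{1+o(1)}N$ |
| Cor. 3 | $n\lg n+o(n\log N)$ | $O(\log N)$ is impossible | | |

The main idea is to store carries. A rule $X\to YZ$ is an addition $|X|=|Y|+|Z|$. We perform it in a large base and keep only four bits per digit, which describe the carries. The digits then satisfy a sparse linear system with a known right-hand side. Once a small fraction of the lengths is stored explicitly, this system is well conditioned. A number of local iterations independent of $n$ and $N$ then determines each digit exactly.

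**Related Work.** Verbin and Yu [26] proved the first lower bounds for access. Those of [5] apply to many more parameter values, but never exceed $O(\log N)$ probes. At $\Theta(n\log N)$ bits, the upper bounds of [5] improve on the time of [2] only when $N=n^{1+o(1)}$. De and Kempa [4] study the hardness of rank on large alphabets.

Section 4 adapts known devices to a smaller space budget. These are pruned parse trees [13, 21], heavy edges defined by path counts [9], interval-biased search [3, 22, 25], and the jump pointers of [2].

In Section 3, the use of a determinant to limit the number of small singular values is due to Lück [12]. Describing a solution by its carries is in the spirit of symbolic covers in algebraic dynamics [6].

The lower bound uses cell sampling [11, 18], the small-bias construction of Naor and Naor [16], and digit tables familiar from addition chains [19]. Gál and Miltersen [8] showed earlier that error-correcting properties yield lower bounds for succinct structures.

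## 2 Notation and preliminaries

We write $\lg$ for $\log_2$. The alphabet is $[1..\sigma]$ with $\sigma\ge2$, and every symbol occurs in $S$. As in [2], the grammar has a set $V$ of $n$ non-terminals, all used in deriving $S$. Of these, $\sigma$ have *terminal rules* $X\to c$, and the others have *binary rules* $X\to YZ$.

We view the grammar as a DAG with edges from $X$ to its children $Y$ and $Z$, counted with multiplicity. Its source is the start symbol. The length of the string generated by $X$ is $|X|$. Put $L=\lceil\lg(N+1)\rceil$, and note that $L\le n\le2N$.

A *weight* is a function $x:V\to\mathbb Z$ that takes values in $\{0,1\}$ on terminal rules and satisfies $x(X)=x(Y)+x(Z)$ for each rule $X\to YZ$. Thus $0\le x(X)\le N$. The length is a weight, and so is the number of occurrences of a fixed symbol.

The upper bounds are for the word RAM with multiplication and word size at least $\lg N$. Queries are deterministic, and substrings are returned packed. Space refers to the stored structure, without the scratch memory of a query.

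The trade-off parameter is an integer $k\ge2$. We may assume $k\le L$, since larger values do not change our space bounds. Throughout, $T$ denotes a quantity bounded by $2^{2^{O(k)}}$. It absorbs factors polynomial in $k$ and is constant when $k$ is.

We use the following standard structures on $O(n)$ elements, each with $O(n)$ bits and constant query time:

- bit vectors with rank and select [20];
- ordered trees with parent, child, preorder and leaf numbering, and leftmost and rightmost leaf [17];
- an index returning the position of a range maximum [7].

Also, a permutation of at most $n$ elements stored as an array can be inverted in $O(k)$ time with $O(n+n\log n/k)$ extra bits [15].

We need three further facts. Norms are Euclidean for vectors and spectral for matrices.

**Restricted invertibility** ([23, Theorem 2], for projections). Let $\Pi$ be an orthogonal projection of rank $r\ge1$ on $\mathbb R^n$, and let $0<\delta<1$. There is a set of at least $\lfloor(1-\delta)^2r\rfloor$ coordinates such that $\|\Pi y\|^2\ge\delta^2(r/n)\|y\|^2$ for every $y$ supported on it.

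**Bounded differences** [14]. Let $f$ be a function of independent random variables that changes by at most $c_i$ when only the $i$th variable changes. For $t\ge0$, each of $\Pr[f\ge\mathbb Ef+t]$ and $\Pr[f\le\mathbb Ef-t]$ is at most $\exp(-2t^2/\sum_ic_i^2)$.

**Local lemma** [1]. Suppose each of finitely many events has probability at most $p$ and is mutually independent of all but at most $d$ of the others. If $ep(d+1)\le1$, then with positive probability none of them occurs.

## 3 Improved space for lengths and counts

Fix a weight $x$. Let $A$ be the $V\times V$ matrix defined by

$$
(Ay)(X)=\begin{cases}y(X)-y(Y)-y(Z)&\text{if }X\to YZ,\\ y(X)&\text{if }X\to c.\end{cases}
$$

In a topological order, $A$ is triangular with unit diagonal, so $\det A=1$. In each row the absolute values sum to at most 3 and the squares sum to at most 5.

### 3.1 Pinning a few non-terminals

The inverse of $A$ can have huge entries. We first show that deleting a few columns leaves a matrix whose condition number depends only on $k$. Let $\lambda=e^{-5k}/(2k^2)$, and let $\Delta$ be the least power of two that is at least $3(k+1)$.

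**Lemma 1.** *There is a set $P\subseteq V$ with $|P|\le5n/k+1$ such that every non-terminal in $U=V\setminus P$ has in-degree at most $k$, and the matrix $M$ formed by the columns of $A$ in $U$ satisfies*

$$\lambda I\preceq M^{\mathsf T}M\preceq\Delta I .$$

*Proof.* The eigenvalues $\lambda_i$ of $A^{\mathsf T}A$ have product 1 and sum at most $5n$. If $z$ of them are below $e^{-5k}$, then $\ln t\le t$ gives

$$0=\sum_i\ln\lambda_i\le-5kz+5n .$$

Hence $z\le n/k$. Let $\Pi$ project onto the span of the remaining eigenvectors. Its rank is at least $(1-1/k)n\ge n/2$, and $A^{\mathsf T}A\succeq e^{-5k}\Pi$.

Restricted invertibility with $\delta=1/k$ yields a set of at least $(1-1/k)^3n-1\ge n-3n/k-1$ coordinates. Every $y$ supported on this set satisfies

$$\|Ay\|^2\ge e^{-5k}\|\Pi y\|^2\ge\lambda\|y\|^2 .$$

We obtain $U$ by removing from it the non-terminals of in-degree above $k$, of which there are at most $2n/k$.

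Finally, $\|M\|^2$ is at most the largest absolute row sum times the largest absolute column sum. This product is at most $3(k+1)$. ∎

We call the members of $P$ *pinned*. We mark them in a bit vector and store their weights explicitly, in $O(n+nL/k)$ bits. It remains to recover the weights on $U$.

### 3.2 A local approximate inverse

For an integer $R$ to be fixed below, define

$$
H=\Delta I-M^{\mathsf T}M,\qquad Q=(H/\Delta)^R,\qquad \Phi=\sum_{i=0}^{R-1}\Delta^{R-1-i}H^iM^{\mathsf T}.
$$

The matrix $\Phi$ has integer entries. Since $M^{\mathsf T}M=\Delta I-H$, the sum in $\Phi M$ telescopes:

$$\Phi M=\Delta^R(I-Q).\tag{1}$$

By Lemma 1, $\|Q\|\le e^{-R\lambda/\Delta}$.

A column of $M$ has at most $k+1$ non-zero entries and a row has at most three. Hence a row of $H$ has at most $\Delta$ non-zero entries, and a row of the symmetric matrix $Q$ has at most $\Delta^R$.

Equation (1) recovers $y$ from $My$ with error $Qy$. The norm bound makes this error small on average, but we need it to be small in every coordinate. We arrange this by choosing suitable representatives of the digits. Let $b=4k$ and $B=2^b$.

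**Lemma 2.** *There is an $R=2^{O(k)}$, depending only on $k$, such that for every $u\in\{0,\dots,B-1\}^U$ some $\xi\in\{0,1\}^U$ makes every coordinate of $Q(u-B\xi)$ smaller than $1/2$ in absolute value.*

*Proof.* Take $R=\gamma\lceil\Delta/\lambda\rceil$ for a positive integer $\gamma$. Every row of $Q$ then has norm at most $e^{-\gamma}$.

Set $\xi(X)=1$ with probability $u(X)/B$, independently for each $X\in U$. The vector $y=u-B\xi$ has mean zero. By bounded differences, for every $X\in U$,

$$\Pr\bigl[\,|(Qy)(X)|\ge1/2\,\bigr]\le2\exp\bigl(-e^{2\gamma}/(2B^2)\bigr).$$

Each of these events depends on at most $\Delta^R$ coordinates of $\xi$, and each coordinate affects at most $\Delta^R$ events. We can therefore use the local lemma with $d+1=\Delta^{2R}$. Its condition holds if

$$e^{2\gamma}\ge4B^2(R\ln\Delta+1).$$

The right-hand side is $\gamma\cdot2^{O(k)}$, so a sufficiently large constant multiple of $k$ serves as $\gamma$. ∎

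### 3.3 Storing the carries

Write $x=\sum_{j<J}B^jx_j$ in base $B$, where $J=\lceil L/b\rceil$. For each $j$, apply Lemma 2 to the restriction of $x_j$ to $U$. Extend the resulting vector $\xi_j$ by zeros on $P$, and put $y_j=x_j-B\xi_j$. We claim that

$$(Ay_j)(X)=\alpha_j(X)+B\beta_j(X),\qquad \alpha_j(X)\in\{0,1\},\quad \beta_j(X)\in\{-2,\dots,2\}.\tag{2}$$

For a terminal rule, take $\alpha_j(X)=x_j(X)$ and $\beta_j(X)=-\xi_j(X)$.

For a rule $X\to YZ$, let $\kappa_j\in\{0,1\}$ be the carry into digit $j$ of the addition $x(Y)+x(Z)$. Then $(Ax_j)(X)=\kappa_j-B\kappa_{j+1}$. So (2) holds with

$$\alpha_j(X)=\kappa_j,\qquad \beta_j(X)=-\kappa_{j+1}-\xi_j(X)+\xi_j(Y)+\xi_j(Z).$$

We store only the four-bit codes $\alpha_j(X)+2(\beta_j(X)+2)$. Each group of $k$ consecutively numbered non-terminals shares one integer of $J$ digits in base $B$. Its $j$th digit holds their $k$ codes for position $j$. The total is

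$$\lceil n/k\rceil\,Jb=O(n+nL/k)$$

bits.

Let $d_j=M(y_j|_U)$. Since $y_j$ agrees with $x_j$ on $P$,

$$d_j(X)=\alpha_j(X)+B\beta_j(X)-\sum_{Y\in P}A(X,Y)\,x_j(Y).\tag{3}$$

The sum has at most three non-zero terms, and everything on the right is stored.

### 3.4 Decoding all digits at once

Let $X\in U$, and define the integer

$$z_j=\sum_{Y\in V}\Phi(X,Y)\,d_j(Y)+\Delta^R\bigl(B+\tfrac12\bigr).\tag{4}$$

By (1) and Lemma 2, $z_j/\Delta^R$ differs from $y_j(X)+B+\frac12$ by less than $\frac12$. Also, $y_j(X)+B$ is an integer in $[0,2B)$ that is congruent to $x_j(X)$ modulo $B$. Therefore

$$0\le z_j<2B\Delta^R\qquad\text{and}\qquad x_j(X)=\lfloor z_j/\Delta^R\rfloor\bmod B.\tag{5}$$

The coefficients $\Phi(X,\cdot)$ do not depend on $j$, and we compute them at query time. A row of $M$ is given by the children of a non-terminal, and a column by its at most $k$ parents. The row $\Phi(X,\cdot)$ has $\Delta^{O(R)}$ non-zero entries, each of $O(R\log\Delta)$ bits. Computing it takes $\Delta^{O(R)}=2^{2^{O(k)}}$ steps.

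The number $J$ of digits is not bounded in terms of $k$, so we evaluate (4) on many digits in parallel. Let $f$ be the least integer with $fb\ge R\lg\Delta+b+1$, and put $F=fb$. For $0\le a<f$ and a sequence $(c_j)_{j<J}$ of integers, possibly negative, write

$$\langle c\rangle_a=\sum_{i\ge0:\;a+if<J}c_{a+if}\,2^{iF}.$$

We store the $O(L)$-bit constant $\langle1\rangle_0$. All the masks below, and each $\langle1\rangle_a$, follow from it by multiplication or truncation.

The integers $\langle\alpha(Y)\rangle_a$ and $\langle\beta(Y)+2\rangle_a$ come from the stored codes by a shift and a mask. So does $\langle x(Y)\rangle_a$, the packed digits of a pinned $Y$, from its stored weight. Since (3) and (4) are linear, they give $\langle z\rangle_a$ as an integer combination of these integers and $\langle1\rangle_a$.

By (5), the numbers $z_{a+if}$ lie in $[0,2^F)$. They are therefore exactly the digits of $\langle z\rangle_a$ in base $2^F$. We shift right by $R\lg\Delta$ bits, keep the low $b$ bits of each $F$-bit field, and shift left by $ab$ bits. The result is

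$$\sum_i x_{a+if}(X)\,B^{a+if}.$$

Summing over $a$ gives $x(X)$.

All the integers involved have $O(L+F)$ bits, and $F=2^{O(k)}$. Each arithmetic operation thus takes $2^{O(k)}$ time. This establishes our first theorem.

**Theorem 1.** *Suppose that the children and the in-degree of a non-terminal, and any one of its parents, can be found in $O(k)$ time. Then every weight $x$ can be stored in $O(n+n\log N/k)$ additional bits so that any value $x(X)$ is computed in $2^{2^{O(k)}}$ time.*

## 4 Nearly optimal space with rank and select support

**Theorem 2.** *Let a grammar of size $n$ generate a string of length $N$ over $\sigma$ symbols. For every $k\ge2$, with $T=2^{2^{O(k)}}$, there is a structure of*

$$n\lg n+O(n+n\log N/k)$$

*bits that extracts any $m$ consecutive symbols in $O(T(\log N+m/\log_\sigma N))$ time. With $O(\sigma(n+n\log N/k))$ further bits, it answers rank and select in $O(T\log N)$ time.*

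Balancing the grammar [9] would multiply $n$ by a constant and spoil the leading term. We therefore work with the grammar as given.

### 4.1 The pruned parse tree

Let $\mathrm{occ}(X)\le N$ be the number of paths from the source to $X$. For each binary non-terminal other than the source, choose one incoming edge from a parent with the largest $\mathrm{occ}$, and call it *heavy*. All other edges are *light*.

The value $\mathrm{occ}$ never decreases along an edge. It at least doubles along a light edge into a binary non-terminal, because the heavy edge contributes at least as many paths. Hence every path has at most $\lg N+1$ light edges.

The heavy edges form a tree on the binary non-terminals. For each light edge from $X$ to $Y$, attach to $X$ a leaf labelled $Y$, on the appropriate side. This gives a full binary tree with $\ell=n-\sigma+1$ leaves, labelled $Z_1,\dots,Z_\ell$ from left to right. A binary non-terminal $X$ generates the same string as $Z_{\mathrm{first}(X)}\cdots Z_{\mathrm{last}(X)}$, the labels of the leaves below it.

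We give the terminal rule for $c$ the number $c$, and number the binary non-terminals from $\sigma+1$ in preorder. We store:

1. the shape of the tree, with a bit vector marking its internal nodes in preorder;
2. the permutation $\pi$ that sorts the leaves stably by label, with support for $\pi^{-1}$;
3. a bit vector containing, for each $Y\in V$ in turn, a 1 followed by one 0 for each leaf labelled $Y$.

The label $Z_i$ is the number of 1s before the $\pi(i)$th 0. Conversely, the leaves labelled $Y$ are found by applying $\pi^{-1}$ to the ranks of the 0s belonging to $Y$. So children and in-degrees take $O(1)$ time, and each parent takes $O(k)$ time, as Theorem 1 requires.

The space is $\ell\lceil\lg\ell\rceil+O(n+nL/k)$ bits, and $\ell<n$. Since $n\le2\ell-1$, Theorem 2 also holds if $n$ counts only the binary rules, as it does in [25].

### 4.2 Biased search among the leaves

For a weight $x$, let $\mathrm{pre}_x(i)=\sum_{j\le i}x(Z_j)$, which is at most $N$. Leaf $i$ *owns* the integers in $(\mathrm{pre}_x(i-1),\mathrm{pre}_x(i)]$.

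We cut the leaves into blocks of $k$ and store $\mathrm{pre}_x$ at the block boundaries. With Theorem 1, any value of $\mathrm{pre}_x$ then takes $O(T)$ time.

The *priority* of a block is the largest $v$ such that it owns a multiple of $2^v$, or $-1$ if it owns nothing. We build a range maximum index on the priorities. Altogether this takes $O(n+nL/k)$ bits per weight.

**Lemma 3.** *Given a binary non-terminal $X$ and an integer $p$ owned by a leaf $i$ below $X$, we can find $i$ in time $O\bigl(T(1+\log(x(X)/x(Z_i)))\bigr)$.*

*Proof.* First test the blocks containing $\mathrm{first}(X)$ and $\mathrm{last}(X)$. If neither owns $p$, consider the blocks strictly between them. Test one of maximum priority and, unless it owns $p$, continue on the side where $p$ lies. Finally, scan the leaves of the block found.

An interval containing two multiples of $2^v$ contains a multiple of $2^{v+1}$. So the maximum priority in each range considered is attained only once, and the priorities tested strictly decrease.

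The inner blocks own at most $x(X)$ consecutive integers. If the second priority tested is $v$, these integers include two multiples of $2^v$, so $v\le\lg x(X)$. The block containing leaf $i$ has priority at least $\lfloor\lg x(Z_i)\rfloor$. Hence at most $3+\lg(x(X)/x(Z_i))$ inner blocks are tested. ∎

### 4.3 Rank and select

An *$x$-descent* finds the $p$th symbol of $S$ among those of $x$-weight 1. It starts at the source with the number $p$. In state $(X,p)$ with $X$ binary, it finds the leaf $i$ that owns

$$p'=\mathrm{pre}_x(\mathrm{first}(X)-1)+p,$$

and moves to the state $(Z_i,\;p'-\mathrm{pre}_x(i-1))$. It stops at a terminal rule.

Each round follows one light edge, so there are $O(\log N)$ rounds. The logarithms in Lemma 3 telescope, and the total time is $O(T\log N)$.

For a second weight $x'$, we can add up $\mathrm{pre}_{x'}(i-1)-\mathrm{pre}_{x'}(\mathrm{first}(X)-1)$ over the rounds. The sum is the $x'$-weight of the prefix of $S$ before the symbol found. This gives all three operations:

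- For a single symbol, let $x$ be the length.
- For $\mathsf{rank}_c$, let $x$ be the length and $x'$ the count of $c$. Add 1 if the symbol found is $c$.
- For $\mathsf{select}_c$, let $x$ be the count of $c$ and $x'$ the length, and add 1.

Access needs one weight. Rank and select need $\sigma$ more.

### 4.4 Decompression of substrings

Let $q=\max\{1,\lfloor L/(k\lceil\lg\sigma\rceil)\rfloor\}$. Then $q=\Omega((\log_\sigma N)/k)$, and $q$ symbols fit in $O(L)$ bits.

Call $X$ *short* if $|X|\le q$ and *long* otherwise. If $q\ge2$, we store the strings of the short non-terminals in $n$ slots of at most $L/k$ bits. If $q=1$, the short non-terminals are the terminal rules, and nothing needs storing. All lengths and output offsets below are computed using Theorem 1.

**Whole non-terminals.** A long non-terminal is a *link* if exactly one of its two children is long. Following long children from a link traces a *chain*, which ends at the first non-link.

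Classify the links by their distance to the end of their chain, modulo $k$, and mark the smallest class in a bit vector. At most $n/k$ links are marked, and any $k$ consecutive links of a chain include a marked one.

A marked link $X$ stores the farthest $X'$ on its chain with $|X|-|X'|\le q$, possibly $X$ itself. It also stores the two strings to the left and right of $X'$ within $X$, and their lengths. This takes $O(L)$ bits per marked link.

We write out a non-terminal as follows.

1. If it is short, copy its string.
2. If it is long but not a link, recurse on both children.
3. If it is an unmarked link, write its short child and move to its long child.
4. If it is a marked link, write the two stored strings and move to $X'$. If $X'$ is a link, also make one step as in case 3.

Case 4 either ends the chain or writes more than $q$ symbols. A chain along which $y$ symbols are written therefore costs $O(k(1+y/q))$ steps.

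In the parse tree of a long $X$, the long nodes with two short children generate disjoint substrings of length above $q$. The nodes with two long children are fewer than these. So there are $O(|X|/q)$ long non-links, and at most as many chains are traversed. Writing any non-terminal $X$ thus takes $O(T(1+|X|/q))$ time.

**Ranges of leaves.** For the first leaf $i$ of each block, store the largest $i'\ge i$ such that $Z_i\cdots Z_{i'-1}$ generates at most $q$ symbols. Store these symbols too.

To write a range of leaves, we write their labels from left to right, with one shortcut. At the first leaf of a block, we copy the stored symbols, truncated at the end of the range. If the range is not yet finished, we write $Z_{i'}$ and continue from $i'+1$.

A shortcut occurs at least once every $k$ steps, and it either finishes the range or writes more than $q$ symbols. Hence a range generating $y$ symbols takes $O(T(1+y/q))$ time.

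**Arbitrary substrings.** To extract $S[i,j]$ with $i<j$, run the length-descents for $i$ and $j$. They agree until, inside some non-terminal, they choose different leaves. The symbols strictly between positions $i$ and $j$ are generated by:

- the leaves between these two;
- in each later round of the descent for $i$, the leaves of the current non-terminal to the right of the chosen one;
- in each later round of the descent for $j$, the leaves of the current non-terminal to the left of the chosen one.

These are $O(\log N)$ ranges, generating $m-2$ symbols in total. Writing them takes $O(T(\log N+m/q))$ time. This completes the proof of Theorem 2. ∎

### 4.5 Choosing the parameter

Taking $k$ to be a large constant gives the following.

**Corollary 1.** *For every constant $\varepsilon>0$ and all sufficiently large $N$, access can be supported in $O(\log N+m/\log_\sigma N)$ time with $n\lg n+\varepsilon n\lg N$ bits. Rank and select can be supported in $O(\log N)$ time with $n\lg n+\varepsilon n\sigma\lg N$ bits.*

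Taking $k$ to be a small multiple of $\lg\lg\lg N$ makes $T\le2^{\sqrt{\lg\lg N}}=\log^{o(1)}N$.

**Corollary 2.** *With query times larger by a factor $\log^{o(1)}N$, the space becomes $n\lg n+O(n\log N/\log\log\log N)$ bits for access, and $n\lg n+O(n\sigma\log N/\log\log\log N)$ bits for rank and select.*

The leading term is necessary even for a structure that represents only the string. Suppose that $n\lg n\le N\le n^{O(1)}$, and let $h=\lfloor\lg(n/\lg n)\rfloor$. All binary strings of length $h$ can be generated by $O(n/\log n)$ rules. The remaining rules can concatenate any sequence of $n-O(n/\log n)$ of them and pad the result with zeros to length $N$. So at least $2^{(1-o(1))n\lg n}$ strings of length $N$ have grammars of size at most $n$.

## 5 The hardness of removing the redundancy

We now show that $\varepsilon$ in Corollary 1 cannot be replaced by $o(1)$. We work in the deterministic cell-probe model, where only reads of $w$-bit memory cells are charged.

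The plan is to build grammars in which almost all the information lies in the lengths of the non-terminals. Access queries will read an error-correcting encoding of these lengths.

### 5.1 The hard strings

Fix $0<\varepsilon\le1/10$. Choose $\theta\in(0,1/2)$ with binary entropy at most $\varepsilon/2$, and put $r=\lceil2/\theta\rceil$. Let $g$ be an integer that is a sufficiently large absolute multiple of $\lceil r/\varepsilon\rceil$. Let $h$ tend to infinity through multiples of 72, and put

$$D=gh,\qquad W=2^h,\qquad K=DW/72 .$$

Since $W$ is a square, there is a $d$-regular undirected multigraph on $[1..W]$ whose normalized adjacency matrix $\Omega$ has all eigenvalues but the first in $[-\frac12,\frac12]$. Here $d\ge2$ is an absolute constant. A fixed power of the Margulis graph will do [10, Section 8].

The input is a vector $a\in\{0,\dots,2^D-1\}^K$, which carries $KD$ bits. For each pair $(i,u)\in[1..D]\times[1..W]$, we fix a linear form $\varphi_{i,u}$ that sums at most $r$ coordinates, with repetition allowed. Lemma 4 will choose these forms.

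Let $E=\lceil\lg(rW(4d)^D)\rceil$, and define the *ruler*

$$\Gamma=\Gamma_0\Gamma_1\cdots\Gamma_{D-1},\qquad \Gamma_j=\bigl(1^{2^j}0^{2^j}\bigr)^{2^{E-j-1}}.$$

For $0\le z<2^E$, the symbol $z$ places before the last symbol of $\Gamma_j$ equals bit $j$ of $z$.

Let $X_{D+1,u}$ generate $\Gamma$ for every $u$. For $i\le D$, if $u$ has neighbours $u^{(1)},\dots,u^{(d)}$, use the rules

$$X_{i,u}\to Y_{i,u}Y_{i,u},\qquad Y_{i,u}\to X_{i+1,u^{(1)}}\cdots X_{i+1,u^{(d)}}\;0^{\varphi_{i,u}(a)}.$$

The string generated by $X_{1,1}\cdots X_{1,W}$ contains $W(2d)^D$ copies of the ruler. Outside them it has at most $W(2d)^D$ inserted runs of zeros, each shorter than $r2^D$. So fewer than $2^E$ zeros are inserted in total.

We obtain $S_a$ by padding this string with zeros to length

$$N=\bigl(W(2d)^DD+1\bigr)2^E.$$

For large $h$ we have $\lg N=\Theta(D)$, with absolute constants.

We now count the rules in Chomsky normal form, omitting empty strings.

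- The runs $0^{v2^{ih}}$, for $v<2^h$ and $i<g$, take at most $g2^h\le K$ rules.
- Each run $0^{a_j}$ is a concatenation of $g$ of these, which takes at most $(g-1)K$ rules in all.
- Everything else takes $O(rDW+D^2)=O(rK)$ rules.

By the choice of $g$, the size is at most $n=\lfloor(1+\varepsilon/4)gK\rfloor$. Moreover, $\lg n=(1+o(1))h$. Hence $N\le n^{O(g)}$ and, for large $h$,

$$(1+\varepsilon)n\lg n+\sqrt n\le(1+2\varepsilon)KD.\tag{6}$$

### 5.2 The queries

A copy of the ruler is named by a *path* $p$. The path consists of a start vertex $u_1$ and, at each level $i$, two choices. A bit $\tau_i$ picks the first ($\tau_i=0$) or second copy of $Y_{i,u_i}$, and an edge leads to the next vertex $u_{i+1}$.

The number of zeros inserted before copy $p$ is $v_p\cdot a$, for an integer vector $v_p$ that does not depend on $a$. The zeros inserted inside any $X_{i,u}$ are counted by a linear form with even coefficients. Those inside $Y_{i,u}$ are thus counted by a form congruent to $\varphi_{i,u}$ modulo 2. Consequently

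$$v_p\equiv\sum_{i=1}^D\tau_i\,\varphi_{i,u_i}\pmod2.\tag{7}$$

Query $(j,p)$ accesses the position that the last symbol of $\Gamma_j$ in copy $p$ would occupy if $a$ were zero. Its answer on $S_a$ is bit $j$ of $v_p\cdot a$.

**Lemma 4.** *For large $h$, the forms $\varphi_{i,u}$ can be chosen as follows. Whenever a set contains more than a $2e^{-D/11}$ fraction of all paths, its vectors $v_p$ have rank at least $(1-\varepsilon)K$ over $\mathbb F_2$.*

*Proof.* Call $z\in\mathbb F_2^K$ *dense* if it has at least $\theta K$ ones. At most $2^{\varepsilon K/2}$ vectors are not dense.

Choose each form independently as a sum of $r$ independent terms. Each term is zero with probability $1/2$ and is otherwise a uniformly random coordinate. For a dense $z$, working modulo 2,

$$\Pr[\varphi_{i,u}(z)=1]\ge\tfrac12\bigl(1-(1-\theta)^r\bigr)>\tfrac13 .$$

By bounded differences, the probability that fewer than $DW/4$ forms equal 1 on $z$ is at most $e^{-DW/72}<2^{-K}$. We can therefore fix the forms so that at least $DW/4$ of them equal 1 on every dense $z$.

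Fix a dense $z$. Let $\mu_i$ be the fraction of vertices $u$ with $\varphi_{i,u}(z)=1$, and let $\Pi_i$ be the coordinate projection onto the other vertices.

In a uniformly random path, the vertices form a stationary random walk and the bits $\tau_i$ are independent of it. By (7), $\mathbb E_p(-1)^{v_p\cdot z}$ is the probability that $\varphi_{i,u_i}(z)=0$ for all $i$. This probability is

$$\tfrac1W\,\mathbf 1^{\mathsf T}\,\Pi_D\Omega\cdots\Pi_1\Omega\,\mathbf 1\le\prod_i\|\Pi_i\Omega\|.$$

Since $\Omega^2\preceq\frac14I+\frac3{4W}\mathbf 1\mathbf 1^{\mathsf T}$, we have $\|\Pi_i\Omega\|^2=\|\Pi_i\Omega^2\Pi_i\|\le1-\frac34\mu_i$. Using $\sum_i\mu_i\ge D/4$, we get

$$\mathbb E_p(-1)^{v_p\cdot z}\le e^{-3D/32}\le e^{-D/11}.$$

Now suppose that a set of paths has rank below $(1-\varepsilon)K$. Its vectors are orthogonal to a subspace $\mathcal Z$ of dimension above $\varepsilon K$. The fraction of all paths whose vectors are orthogonal to $\mathcal Z$ is

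$$\mathbb E_{z\in\mathcal Z}\,\mathbb E_p(-1)^{v_p\cdot z}\le e^{-D/11}+2^{-\varepsilon K/2}\le2e^{-D/11}.\qquad∎$$

### 5.3 The encoding argument

Let $\lg N\le w\le\sqrt n$. Suppose that every $S_a$ can be stored in $(1+\varepsilon)n\lg n$ bits so that each access takes at most $t\le D/(100\varepsilon)$ probes. By (6), the number $s$ of cells satisfies $sw\le(1+2\varepsilon)KD$. We will encode every $a$ in fewer than $KD$ bits.

Fix $a$. A set of cells *resolves* a query if it contains all the cells that the query reads on $S_a$.

Keep each cell independently with probability $1-4\varepsilon$. Each query is then resolved with probability at least

$$(1-4\varepsilon)^t\ge e^{-8\varepsilon t}\ge\rho,\qquad\text{where }\rho=e^{-0.08D}.$$

We need many resolved queries for every $j$ simultaneously. Let $f_j$ be the least number of cells that must be added to the sample to resolve at least a $\rho/2$ fraction of the queries $(j,\cdot)$.

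The expected fraction resolved by the sample alone is at least $\rho$, so $\Pr[f_j=0]\ge\rho/2$. Keeping or discarding one cell changes $f_j$ by at most 1. Bounded differences now give

$$\rho/2\le\exp\bigl(-2(\mathbb Ef_j)^2/s\bigr),$$

and hence $\mathbb Ef_j\le\sqrt{sD}$.

Adding the missing cells for all $D$ values of $j$, we see that some set $\mathcal C$ of at most $(1-4\varepsilon)s+D\sqrt{sD}$ cells resolves at least a $\rho/2$ fraction of the queries $(j,\cdot)$ for each $j$. For large $h$ we have $\rho/2>2e^{-D/11}$, so Lemma 4 applies to each of these sets of paths.

The encoding begins with $s$ bits that specify $\mathcal C$, followed by the contents of its cells. The decoder simulates every query and abandons those that leave $\mathcal C$. It thus learns which queries are resolved, and their answers.

The decoder then recovers $a$ one bit position at a time. Suppose it knows $a'=a\bmod2^j$, and let $a^{(j)}\in\mathbb F_2^K$ be the vector of $j$th bits. Then

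$$\mathrm{bit}_j(v_p\cdot a)=\mathrm{bit}_j(v_p\cdot a')+v_p\cdot a^{(j)}\pmod2 .$$

The resolved queries $(j,\cdot)$ therefore give a linear system for $a^{(j)}$ of rank at least $(1-\varepsilon)K$. The encoding spends $\lfloor\varepsilon K\rfloor$ more bits to identify the correct solution.

The total length is at most

$$s+(1-4\varepsilon)(1+2\varepsilon)KD+wD\sqrt{sD}+\varepsilon KD .$$

The first term is $o(KD)$ because $w\to\infty$. The third is $O(D^2\sqrt{wK})=o(KD)$, because $w=O(\sqrt K)$ and $D=O(\log K)$ for fixed $\varepsilon$. The length is thus at most $(1-\varepsilon+o(1))KD$, which is impossible for $2^{KD}$ different inputs.

So $t>D/(100\varepsilon)$, and we obtain the following.

**Theorem 3.** *There is an absolute constant $c>0$ with the following property. For every $0<\varepsilon\le1/10$ there are a constant $C$ and infinitely many pairs $(n,N)$ with $N\le n^C$ such that, for $\lg N\le w\le\sqrt n$, every deterministic structure that stores binary strings of length $N$ and grammar size at most $n$ in $(1+\varepsilon)n\lg n$ bits needs at least $c\,\varepsilon^{-1}\lg N$ probes, in the worst case, to access one symbol.*

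**Corollary 3.** *With words of $\Theta(\log N)$ bits, no deterministic structure uses $n\lg n+o(n\log N)$ bits and supports access in $O(\log N)$ time on all grammars.*

*Proof.* Choose $\varepsilon$ so that $c/\varepsilon$ exceeds the constant in the time bound. On the pairs of Theorem 3, the space is eventually at most $(1+\varepsilon)n\lg n$, a contradiction. ∎

Corollary 3 also holds for rank and for select on binary strings, by the reductions noted in [5]. Two rank queries give one symbol. One select query does so after the substitution $0\mapsto10$, $1\mapsto01$, which adds two rules and doubles $N$.

## 6 Concluding Remarks

Corollaries 1 and 3 settle which coefficients of $n\lg N$ are compatible with logarithmic query time, given the leading term $n\lg n$. They leave the exact trade-off open. Our factor $T$ is doubly exponential in $k$, whereas Theorem 3 forces only a polynomial dependence. The structure is therefore of theoretical interest, and we make no claim about its construction time. In Theorem 3 the exponent $C$ grows as $\varepsilon$ shrinks, and we do not know whether a fixed exponent suffices.

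Duyster and Kociumaka [5] ask for polylogarithmic-time access in $O(n\log n)$ bits when $N$ is superpolynomial in $n$. Corollary 2 provides it, in $\log^{1+o(1)}N$ time, for $N\le n^{O(\log\log\log n)}$. The question remains open for longer strings.

For rank and select, we have shown that $\Theta(n\sigma\log N)$ bits are not needed for nearly logarithmic query time. Saving a factor polynomial in $\sigma$ remains open. By the reduction in [2], it would give a corresponding saving for counting paths in DAGs.
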